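\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\edens}{\varepsilon}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\Tr}{Tr}

\title[The cusps of the Razborov triangle]{Symmetry breaking and self-similarity at the cusps of the Razborov triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study entropy-optimal graphons whose edge and triangle densities are close to those of the Tur\'an graphon with $q$ parts. For every $q\ge2$ we prove that over this cusp the optimizer is unique and has full permutation symmetry. The symmetry breaks along an analytic curve, continuously if $q=2$ and discontinuously if $q\ge3$. This establishes all the phases $A(q,0)$ and $B(q-1,1)$ conjectured by Kenyon, Radin, Ren and Sadun. We also prove that their conjectured phase diagram fails at every cusp. Each cusp contains an asymptotic copy of the corner of the diagram at the origin, and in part of that copy the optimizers need more podes than any phase predicted there.
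\end{abstract}
\maketitle

\section{Setting and results}

This paper describes typical large graphs whose edge and triangle densities are near those of a Tur\'an graph. Theorems \ref{thm:A} and \ref{thm:B} identify the optimal graphons exactly, and give two infinite families of phases together with the transitions between them. Theorems \ref{thm:copy} and \ref{thm:new} concern a thin region along the boundary, where the phase diagram repeats a part of itself and departs from what was conjectured.

\subsection{The background}

The edge and triangle densities $(e,t)$ of large graphs fill the Razborov triangle $t_0(e)\le t\le e^{3/2}$ \cite{Raz}. For $e\ge1/2$ its lower boundary is a chain of concave arcs, the scallops, which meet at the cusps
\[
(e_q,t_q)=\Big(1-\frac1q,\ \frac{(q-1)(q-2)}{q^2}\Big),\qquad q=2,3,\dots
\]
By the large deviation principle of Chatterjee and Varadhan \cite{CV}, almost all large graphs with densities near $(e,t)$ are close to graphons that maximize entropy under these two constraints \cite{RS1}.

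From simulations and local stability calculations, Kenyon, Radin, Ren and Sadun \cite{KRRS1} conjectured that the region below the \ER{} curve $t=e^3$ is covered by three infinite families of phases, $A(n,0)$, $B(n,1)$ and $C(n,2)$. Parts of $B(1,1)$ and $A(2,0)$ were established near that curve in \cite{NRS1,NRS2}. The paper \cite{NRS2} also found an exception to the conjecture, for $e<(3-\sqrt3)/6$ and $t$ just below $e^3$. DiCarlo and Sadun \cite{DS} found numerically that the optimizers there are tripodal.

Radin and Sadun \cite{RS} proved that every phase $C(n,2)$ exists, by fixing $e$ strictly between two cusps and letting $t$ decrease to $t_0(e)$. They left the cusps open. They recorded the expectation that the optimizer directly over a cusp has full symmetry, and that four phases meet there. In the notation above these are $C(q-2,2)$, $A(q,0)$, $B(q-1,1)$ and $C(q-1,2)$. We prove the first expectation and disprove the second.

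\subsection{Connections with other research}

The continuous transition from $A(2,0)$ to $B(1,1)$ was studied in \cite{RRS}, and the orders of the other transitions in \cite{KRRS1}, by simulation and by perturbation theory within the conjectured families. Here the comparison is with all graphons. The mechanism turns out to be that of the mean-field Potts model with $q$ states, whose phase structure is classical \cite{EW,CET}.

From \cite{RS} we take the principle that the columns of an optimizer maximize a functional called worth, and the idea of bounding the oscillation on a block by a small multiple of itself. At a cusp the Lagrange multipliers are not controlled in advance, and we control them by exact penalization, a standard device in optimization. Our expansion around a Tur\'an graphon is in the tradition of Lov\'asz and Simonovits \cite{LS}. Lemma \ref{lem:split} combines Razborov's theorem with a signed tensor product, a construction familiar from Thomason's work \cite{Th}.

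There has been recent progress on problems with a single constraint. Lim, Im, Kim, Nam and Yang \cite{LIKNY} proved bipodality of upper-tail optimizers near the replica symmetric boundary. Huang and Li \cite{HL} solved the sparse lower-tail problem for triangles, whose minimizers have one or two blocks. The problem (\ref{eq:R}) below is the analog of theirs with the edge density held fixed, and Section \ref{sec:new} shows that two blocks do not suffice for it.

\subsection{Definitions}

A {\bf graphon} is a symmetric measurable function $g:[0,1]^2\to[0,1]$; see \cite{Lov}. We ignore null sets, and uniqueness always means uniqueness up to weak equivalence. Put
\[
\edens(g)=\iint g,\qquad \tau(g)=\iiint g(x,y)g(y,z)g(z,x),\qquad S(g)=\iint H(g),
\]
where $H(z)=-z\ln z-(1-z)\ln(1-z)$. The {\bf Boltzmann entropy} $\B(e,t)$ is the maximum of $S$ subject to $\edens=e$ and $\tau=t$, and the maximizers are the {\bf optimal graphons}. Mixing with the constant graphon $e$ shows that
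\be\label{eq:mono}
\edens(g)=e,\quad \tau(g)\le t\le e^3\qquad\Longrightarrow\qquad S(g)\le\B(e,t).
\ee

A graphon is {\bf $k$-podal} if it is constant on the blocks of a partition of $[0,1]$ into $k$ sets, called podes. A $q$-podal graphon has {\bf type $A(q,0)$} if it is invariant under all permutations of its podes. It has {\bf type $B(q-1,1)$} if it is invariant under permutations of $q-1$ podes but is not of type $A(q,0)$. As in \cite{RS}, a {\bf phase} is a connected open set on which the optimal graphon is unique and has analytic subgraph densities.

Fix $q\ge2$ and write $\delta=e-e_q$. Let $A_q(u,m)$ have $q$ equal podes, the value $u$ on the diagonal blocks and $1-m$ elsewhere. Its densities are
\be\label{eq:Adens}
e=e_q+\frac{u-(q-1)m}{q},\qquad t=e^3-(q-1)\Big(\frac{1-u-m}{q}\Big)^3 .
\ee
Thus $(u,m)$ are analytic coordinates near the cusp. At fixed $e$, both increase with $t$. For $\delta>0$ the smallest triangle density in this family is attained at $m=0$, and equals
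\[
t_A(e)=t_q+3e_q\delta+q\delta^3 .
\]

A {\bf kernel} is a symmetric function $K\ge0$ on $[0,1]^2$ with $\iint K=1$. Put $E(K)=\iint K\ln K\ge 0$ and
\be\label{eq:R}
R(\theta)=\inf\{E(K):\ K\text{ a kernel},\ \tau(K)\le\theta\}.
\ee
We will see that $R$ is continuous, with $R(0)=\ln2$ and $R(\theta)=0$ for $\theta\ge1$.

Asymptotic notation refers to sequences of constraints tending to the cusp. Implied constants depend only on $q$ and on parameters that we have fixed.

\subsection{Detailed results}

The first theorem covers a sector whose interior contains the vertical segment over the cusp, where $u=(q-1)m$.

\begin{theorem}\label{thm:A}
For every $q\ge2$ there is a $\gamma>0$ with the following property. If $0<u,m<\gamma$ and $\min(u,m)\ge\max(u,m)^3$, then $A_q(u,m)$ is the unique optimal graphon for its edge and triangle densities.
\end{theorem}

To the right of the cusp, the scallop lies below $t_A$ by $\frac34(q-1)\delta^2+O(\delta^3)$. The second theorem covers all but an arbitrarily small fraction of this gap, as well as the region above it.

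\begin{theorem}\label{thm:B}
Fix $q\ge2$ and $0<\eta<1/2$. There are a $\gamma>0$ and an analytic function $t_c(e)$, with $0<t_c(e)-t_A(e)<\exp(-\gamma/\delta)$, such that the following hold for $0<\delta<\gamma$ and $t_0(e)+\eta\delta^2\le t\le t_A(e)+\gamma$.
\begin{enumerate}
\item If $t>t_c(e)$, the optimal graphon is unique and has type $A(q,0)$.
\item If $t<t_c(e)$, the optimal graphon is unique, has type $B(q-1,1)$, and has parameters analytic in $(e,t)$.
\item If $q=2$, the transition is continuous. The optimizer at $t_c$ is unique, and below $t_c$ the podes have sizes $\frac12\pm(1+o(1))\sqrt{(t_c-t)/3}$ as $\delta\to0$.
\item If $q\ge3$, the transition is discontinuous. At $t_c$ there are exactly two optimal graphons, one of each type.
\end{enumerate}
\end{theorem}

Together with \cite{RS}, this shows that all three families of \cite{KRRS1} exist. The next theorem describes the remaining strip along the scallop.

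\begin{theorem}\label{thm:copy}
Fix $q\ge2$. Let $\delta\downarrow0$ and $t=t_0(e)+\theta q^3\delta^3$, where $0\le\theta=o(1/\delta)$. Then
\be\label{eq:cuspB}
\B(e,t)=\delta\Big(1+\ln\frac1{q^2\delta}-R(\theta)+o(1)\Big).
\ee
Every optimal graphon has the following form, up to an error $o(\delta)$ in $L^1$. There are $q$ parts of size $1/q+O(\delta)$, completely joined to each other. All but one are empty inside. The last carries a copy of $q^2\delta K$, where $K$ is a kernel with $\tau(K)\le(1+o(1))\theta$ and $E(K)=R(\theta)+o(1)$.

Moreover, uniformly for $0\le t'\le p^3$ as $p\downarrow0$,
\be\label{eq:self}
\B\Big(e_q+\frac p{q^2},\ t_0\Big(e_q+\frac p{q^2}\Big)+\frac{t'}{q^3}\Big)=\frac1{q^2}\,\B(p,t')+o(p).
\ee
\end{theorem}

So the whole region under the \ER{} curve near the origin reappears at every cusp. The entropy varies by an amount of order $p$ across this region, so (\ref{eq:self}) captures its full profile. In particular the exception to the conjecture at low edge density is not confined there.

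\begin{theorem}\label{thm:new}
Fix $q\ge2$ and a compact set $J\subset[1-10^{-8},1)$. If $\delta>0$ is small enough and $\theta\in J$, then no optimal graphon at $(e,\,t_0(e)+\theta q^3\delta^3)$ is $k$-podal with $k\le q+1$.
\end{theorem}

The phases predicted at this cusp have $q$ or $q+1$ podes. Hence every neighborhood of every cusp contains an open set that lies in none of them. Descending a vertical line just to the right of the cusp, one meets $A(q,0)$, then $B(q-1,1)$, then this new region, and finally $C(q-1,2)$.

We do not compute $R$, and we do not prove uniqueness or find the exact number of podes in the new region. We also do not treat the thin region to the left of the cusp that lies below the sector of Theorem \ref{thm:A}.

\section{Counting triangles near a Tur\'an graphon}\label{sec:count}

We use two results from extremal graph theory. First, the balanced complete $q$-partite graphon is the only graphon with densities $(e_q,t_q)$ \cite{LS,PR}. Second, for $e_q\le e\le e_{q+1}$ the minimum $t_0(e)$ is attained by the complete $(q+1)$-partite graphon with $q$ equal parts and one part that is no larger \cite{Raz}.

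\subsection{An exact expansion}

Let $V_1,\dots,V_q$ be a partition of $[0,1]$ with sizes $c_i=1/q+w_i$. Let $T$ be $0$ on the diagonal blocks and $1$ elsewhere. Any graphon can be written as
\[
g=T+U-M,
\]
where $U\ge0$ lives on the diagonal blocks and $M\ge0$ on the others. Put
\[
\delta_i=\iint_{V_i\times V_i}U,\qquad \mu_{ij}=\iint_{V_i\times V_j}M,\qquad \mu=\sum_{i\ne j}\mu_{ij},\qquad \sigma=\|g-T\|_1=\sum_i\delta_i+\mu .
\]
The degrees are $d_U(x)=\int U(x,y)\,dy$, $d_j(x)=\int_{V_j}M(x,y)\,dy$ and $d_M=\sum_jd_j$. With $\delta=\edens(g)-e_q$ we have
\be\label{eq:edge}
\sum_i\delta_i=\delta+|w|^2+\mu,\qquad \sigma=\delta+|w|^2+2\mu .
\ee
Concavity gives $S(g)\le H(\sigma)$. We measure height above the tangent to the right-hand scallop by
\[
Y=\tfrac q3\big(\tau(g)-t_q\big)-(q-1)\delta .
\]

\begin{lemma}\label{lem:expand}
We have
\be\label{eq:Y}
Y\ge|w|^2+\frac{2q}3\sum_iw_i^3-q\sum_iw_i\delta_i+\sum_{i\ne j}(1+qw_i+qw_j)\mu_{ij}-2q\int d_Ud_M+\frac q3\tau(U),
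\ee
with equality when $M=0$.
\end{lemma}

\begin{proof}
Expand $\Tr(T+U-M)^3$. The term $\tau(T)=1-3\sum c_i^2+2\sum c_i^3$ equals $t_q-3(1-2/q)|w|^2+2\sum w_i^3$. The terms linear in $U-M$ are
\[
3\sum_i(1-c_i)\delta_i-3\sum_{i\ne j}(1-c_i-c_j)\mu_{ij}.
\]
The quadratic terms are $3\int(\sum_{j\ne k}d_jd_k-2d_Ud_M)$, and the cubic terms are $\tau(U)+3\Tr(UM^2)-\tau(M)$. Now use $\tau(M)\le\int\sum_{j\ne k}d_jd_k$, drop $\Tr(UM^2)\ge0$, and substitute (\ref{eq:edge}).
\end{proof}

\subsection{Choosing the partition}

The term $-2q\int d_Ud_M$ can only do harm at vertices with large $d_U$. Let
\[
Z=\{x:\ d_U(x)>1/(8q)\},\qquad\text{so that } |Z|\le8q\sigma .
\]
We write $Y_+=\max(Y,0)$.

\begin{lemma}\label{lem:stab}
Consider a sequence of graphons of positive entropy with $(\edens,\tau)\to(e_q,t_q)$. There are partitions, in which points with equal columns lie in the same part, such that $\sigma\to0$ and
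\be\label{eq:Ylow}
Y\ge(1-o(1))|w|^2-q\sum_iw_i\delta_i-O(\sigma|Z|),
\ee
\be\label{eq:stab}
|w|^2=O(Y_++\sigma^2),\qquad \mu=O\big(Y_++\sqrt{\sigma Y_+}+\sigma^{3/2}\big),\qquad \sigma=O(|\delta|+Y_+).
\ee
\end{lemma}

\begin{proof}
By compactness the graphons converge to the Tur\'an graphon in the cut metric. As the limit is $\{0,1\}$-valued, the infimum of $\sigma$ over partitions tends to zero. It is positive because $S(g)>0$. Start with a partition within a factor $2$ of this infimum. Its part sizes tend to $1/q$, because $\edens(T)\to e_q$.

Reassign each $x$ to the first part $V_i$ that maximizes $\int_{V_i}(1-g(x,y))\,dy$. A point that leaves $V_i$ had $d_U+d_M\ge c_i$, so the points that move have measure $O(\sigma)$. Thus $\sigma$ changes by at most a constant factor, and in the new partition
\be\label{eq:home}
c_i-d_U(x)\ge d_j(x)-O(\sigma)\qquad(x\in V_i,\ j\ne i).
\ee

Let $\mu'$ be the integral of $M$ over $Z^c\times Z^c$. Since $M\le1$,
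\[
\mu\ge\mu'+2\int_Zd_M-|Z|^2,\qquad 2q\int_{Z^c}d_Ud_M\le\frac{\mu'}4+2q\sigma|Z| .
\]
The two terms of (\ref{eq:Y}) involving $M$ therefore add up to at least
\[
\frac{\mu'}2+\int_Z\big(2-2qd_U-O(|w|)\big)d_M-O(\sigma|Z|).
\]
By (\ref{eq:home}), $1-qd_U\ge d_M-O(\sigma+|w|)$. So the last integrand is at least $d_M^2-O(\sigma^2+|w|^2)$, and
\[
Y\ge(1-o(1))|w|^2-q\sum_iw_i\delta_i+\frac{\mu'}2+\int_Zd_M^2-O(\sigma|Z|).
\]
This contains (\ref{eq:Ylow}). It also gives $|w|^2+\mu'+\int_Zd_M^2=O(Y_++\sigma^2)$. The bound on $\mu$ follows from $\mu\le\mu'+2(|Z|\int_Zd_M^2)^{1/2}$. Inserting both bounds in (\ref{eq:edge}) gives the bound on $\sigma$.
\end{proof}

\subsection{The scallop}

Let $\delta>0$ be small. The small part of Razborov's extremal graphon has size $r$, where $\delta=2r/q-(1+1/q)r^2$. Merge it with one large part to form $V_1$. Then $M=0$, $\tau(U)=0$, and up to errors $O(\delta^2)$,
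\[
\delta_1=\delta,\qquad w_1=(q-1)\delta/2,\qquad w_j=-\delta/2\quad(j>1).
\]
Lemma \ref{lem:expand} gives
\be\label{eq:t0}
t_0(e)=t_A(e)-\tfrac34(q-1)\delta^2+O(\delta^3),\qquad\text{that is,}\quad Y=-\tfrac14q(q-1)\delta^2+O(\delta^3).
\ee
Now replace $U$ by a copy of $\delta_1c_1^{-2}K$ on $V_1\times V_1$, where $K$ is a fixed bounded kernel. The edge density is unchanged. Using the equality case of Lemma \ref{lem:expand} and $H(z)=z\ln(1/z)+z+O(z^2)$, we find
\be\label{eq:join}
\tau=t_0(e)+(1+o(1))q^3\delta^3\tau(K),\qquad S=\delta\Big(1+\ln\frac1{q^2\delta}-E(K)+o(1)\Big).
\ee
The balanced bipartite kernel has $\tau(K)=0$ and $E(K)=\ln2$. So there is a graphon with
\be\label{eq:competitor}
\edens=e,\qquad\tau=t_0(e),\qquad S=\delta\ln(1/\delta)+O(\delta).
\ee

\subsection{Random edges cost triangles}

The following inequality holds throughout the Razborov triangle.

\begin{lemma}\label{lem:split}
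For every graphon $g$,
\[
\tau(g)\ge t_0(\edens(g))+\tau\big(\min(g,1-g)\big).
\]
\end{lemma}

\begin{proof}
Let $X=\min(g,1-g)$. On $[0,1]\times\{\pm1\}$ with the uniform measure, define
\[
g'\big((x,s),(y,s')\big)=g(x,y)-ss'X(x,y).
\]
This takes values in $[0,1]$. Averaging over the signs gives $\edens(g')=\edens(g)$ and $\tau(g')=\tau(g)-\tau(X)$. Finally $\tau(g')\ge t_0(\edens(g'))$.
\end{proof}

\section{Penalties and the worth functional}\label{sec:penalty}

Instead of imposing $\tau=t$, we fix $\Lambda>0$ and maximize
\be\label{eq:P}
P(g)=S(g)-\Lambda(\tau(g)-t)_+\qquad\text{subject to }\edens(g)=e .
\ee
A maximizer exists by compactness and upper semicontinuity of $S$. Suppose we can show that every maximizer has $\tau=t$. Then $\max P=\B(e,t)$, and the maximizers are exactly the optimal graphons. The advantage of (\ref{eq:P}) is that its multipliers exist and are bounded.

\subsection{Variational equations}

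Write $\logit z=\ln(z/(1-z))$ and $G(x,y)=\int g(x,z)g(y,z)\,dz$.

\begin{lemma}\label{lem:mult}
Let $0<e<1$ and let $g$ maximize (\ref{eq:P}). There are $a\in\mathbb R$ and $b\in[0,3\Lambda]$ with
\be\label{eq:EL}
\logit g=a-bG .
\ee
Here $b=3\Lambda$ if $\tau(g)>t$, and $b=0$ if $\tau(g)<t$. If $g$ is not constant, almost every column $g(x,\cdot)$ maximizes the worth
\[
W(C)=2\int H(C)+2a\int C-b\iint C(y)C(z)g(y,z)
\]
among measurable functions $C:[0,1]\to[0,1]$.
\end{lemma}

\begin{proof}
Let $z(g')=\tau(g)-t+3\iint G(g'-g)$. Then $g$ maximizes the concave functional $S(g')-\Lambda z(g')_+$ subject to $\edens(g')=e$. Indeed, if $g'$ did better, then $P(g+s(g'-g))>P(g)$ for small $s>0$.

We have $\Lambda z_+=\max_{0\le b\le3\Lambda}bz/3$. The minimax theorem therefore provides a $b$ as stated, such that $g$ maximizes $S(g')-b\iint Gg'$ subject to $\edens(g')=e$. Introducing a multiplier for this linear constraint and maximizing pointwise gives (\ref{eq:EL}).

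The last assertion is the worth principle of \cite[Section 2]{RS}, whose proof we recall. Replace the columns over a set $I$ of measure $s$ by $C$. This changes $F=S+a\edens-b\tau/3$ by $\int_I(W(C)-W(g(x,\cdot)))\,dx+O(s^2)$. By (\ref{eq:EL}), $g$ is bounded away from $0$ and $1$, and $G$ is not constant. So a pointwise correction of size $O(s)$, supported on $I^c\times I^c$, restores $\edens$ and $\tau$. By (\ref{eq:EL}) again, it changes $F$ by $O(s^2)$. Since $S$ cannot have increased, $W(C)$ is at most the essential infimum of $W(g(x,\cdot))$.
\end{proof}

\subsection{Exact multipodality}

Let $(e,t)$ tend to the cusp with $t\ge t_0(e)$, and put $\rho=|\delta|+|t-t_q|>0$. We use two penalties.
\begin{itemize}
\item[(I)] $\Lambda=\rho^{-1/4}$.
\item[(II)] $\Lambda=N/\delta$ with $N$ fixed. Here we assume $\delta>0$ and $t\le t_A(e)+\delta^2$, so that $\rho$ is of order $\delta$.
\end{itemize}
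For a maximizer with multipliers $a$ and $b$, put $\ell=a-b(1-2/q)$.

\begin{proposition}\label{prop:podal}
In both cases, every maximizer of (\ref{eq:P}) is eventually $q$-podal. Denote its values by $u_i$ on the diagonal blocks and $1-m_{ij}$ elsewhere. Then:
\begin{enumerate}
\item $|w|=O(\rho^{1/2})$ in case (I), and $|w|=O(\delta)$ in case (II).
\item $\ln(1/\rho)-O(1)\le\ell\le b/q$.
\item All $u_i$ and $m_{ij}$ are $O(\rho)$. Either all the $u_i$ or all the $m_{ij}$ are at most $\exp(-b/3q)$.
\item In case (II), $\ell\ge b/3q$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\em Step 1: approximate podes.} Comparison with a graphon of triangle density $t_0(e)$ gives $\Lambda(\tau(g)-t)_+\le S(g)$. Hence $\tau(g)\to t_q$, and Lemma \ref{lem:stab} applies. It gives $\sigma=O(\rho+H(\sigma)/\Lambda)$. If $\sigma\ge\rho$ then $H(\sigma)/\Lambda=o(\sigma)$. So $\sigma=O(\rho)$, and likewise $|w|^2=O(\rho)$.

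In case (II) we now have $(\tau(g)-t)_+=O(\delta^2\ln(1/\delta))$, and the same bound for $Y_+$. By (\ref{eq:edge}) and (\ref{eq:stab}), $\sigma=\delta+O(\delta^{4/3})$. Thus $S(g)\le\delta\ln(1/\delta)+O(\delta)$. Comparison with (\ref{eq:competitor}) gives $\Lambda(\tau(g)-t)_+=O(\delta)$. Therefore $Y_+=O(\delta^2)$ and $|w|=O(\delta)$.

In both cases $b\rho=O(1)$ and $b|w|=O(1)$.

\smallskip
{\em Step 2: the multipliers.} With $T$ in place of $g$, the right side of (\ref{eq:EL}) would be
\[
\ell_i=a-b(1-c_i)\ \text{ on }V_i\times V_i,\qquad \ell_{ij}=a-b(1-c_i-c_j)\ \text{ on }V_i\times V_j .
\]
We have $\ell_i=\ell-b/q+O(1)$ and $\ell_{ij}=\ell+O(1)$. Replacing $g$ by $T$ changes $G$ by at most $2\sigma$ in $L^1$. By Markov's inequality, each block contains a set of positive measure on which both $g$ and $G$ change by $O(\rho)$. Evaluating (\ref{eq:EL}) there gives
\be\label{eq:ell}
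\ell_i\le\ln\rho+O(1),\qquad \ell_{ij}\ge\ln(1/\rho)-O(1).
\ee
This proves (2). It also shows that $b\to\infty$ and $a=O(b)$.

\smallskip
{\em Step 3: maximizing worth.} Let $z_i$ be the average of a column $C$ on $V_i$. Since $b\sigma=O(1)$,
\[
W(C)=2a\sum_ic_iz_i-b\sum_{i\ne j}c_ic_jz_iz_j+O(1).
\]
Let $I\subset\{1,\dots,q\}$ be a random set that contains each $i$ independently with probability $1-z_i$. Up to a constant independent of $C$, the main term is the expectation of
\[
f(I)=-2\sum_{i\in I}c_i\ell_i-b\sum_{i,j\in I,\ i\ne j}c_ic_j .
\]
We have $f(\{i\})-f(\emptyset)=-2c_i\ell_i$. If $i$ and $j$ are distinct elements of $I$, then $f(I\setminus\{j\})-f(I)\ge2c_j\ell_{ij}$. By (\ref{eq:ell}), every set that is not a singleton falls short of $\max_if(\{i\})$ by an amount tending to infinity.

For a worth maximizer, therefore, $|I|=1$ with probability $1-o(1)$. Then $\sum z_i(1-z_i)=\operatorname{Var}|I|=o(1)$. So one $z_i$ is $o(1)$ and the others are $1-o(1)$. Reassign each $x$ to the part $V_i$ singled out in this way by its column. The points that move have measure $O(\rho)$, so Steps 1 and 2 remain valid. Now $d_U$ and $d_M$ are uniformly $o(1)$.

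\smallskip
{\em Step 4: pointwise bounds.} The function $G$ is now uniformly close to $1-1/q$ on the diagonal blocks and to $1-2/q$ on the others. By (\ref{eq:EL}), $M\le\exp(-b/3q)$ if $\ell\ge b/2q$, and $U\le\exp(-b/3q)$ otherwise.

On $V_i\times V_i$ we have $G(x,y)\ge1-c_i-d_M(x)-d_M(y)$. On $V_i\times V_j$ we have $G(x,y)\le1-c_i-c_j+d_U(x)+d_U(y)$. On these blocks, respectively,
\be\label{eq:pointwise}
\begin{split}
\logit U(x,y)&\le\ell_i+b\big(d_M(x)+d_M(y)\big),\\
\logit M(x,y)&\le-\ell_{ij}+b\big(d_U(x)+d_U(y)\big).
\end{split}
\ee
If $M\le\exp(-b/3q)$, the first inequality and (\ref{eq:ell}) give $U=O(\rho)$, and then the second gives $M=O(\rho)$. In the other case, use the inequalities in the opposite order. This proves (3).

In case (II), $\iint U\ge\delta$ by (\ref{eq:edge}). So (\ref{eq:pointwise}) gives $\ell-b/q\ge\ln\delta-O(1)$. Adding the lower bound in (2) proves (4).

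\smallskip
{\em Step 5: oscillations.} We claim that $b\sup M\to0$. This is clear if $M\le\exp(-b/3q)$, or if $b\rho\to0$ as in case (I). In the remaining case $\delta\le\iint U\le\exp(-b/3q)$. Then $b=O(\ln(1/\delta))$, and again $b\rho\to0$.

Let $\omega_U$ and $\omega_M$ be the largest oscillations of $U$ and of $M$ on a single block. The oscillation of $G$ is $O(\rho\,\omega_U+\omega_M)$ on a diagonal block, and $O(\omega_U+\omega_M)$ on any other. Since $\logit'(z)\ge1/z$, equation (\ref{eq:EL}) gives
\[
\omega_U=O(b\rho)(\rho\,\omega_U+\omega_M),\qquad \omega_M=O(b\sup M)(\omega_U+\omega_M).
\]
The first bound gives $\omega_U=O(\omega_M)$. The second then gives $\omega_M=o(1)\,\omega_M$. So both vanish.
\end{proof}

\subsection{Symmetry}

\begin{lemma}\label{lem:sym}
In case (I), every maximizer eventually has type $A(q,0)$. In case (II) there is a $\kappa>0$ such that the same holds for every maximizer with $b\le\kappa/\delta$.
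\end{lemma}

\begin{proof}
Regard $F=S+a\edens-b\tau/3$ as a function of $(c,u,m)$, with $\sum c_i=1$. Our maximizer is a critical point. The derivatives in $u$ and $m$ vanish by (\ref{eq:EL}), and $\partial F/\partial c_i$ is the worth of the $i$th column. Each permutation of this point is also critical. It suffices to prove that $F$ is strictly concave on the convex hull of these permutations.

On the hull, $u_i$ and $m_{ij}$ are $O(\rho)$, and their logits are $O(b)$ by (\ref{eq:EL}). At $u=m=0$,
\[
F=a\Big(1-\sum c_i^2\Big)-\frac b3\Big(1-3\sum c_i^2+2\sum c_i^3\Big).
\]
Since $b\rho$ and $b|w|$ are bounded, the $c$-block of the Hessian is $-2\ell\,\mathrm{Id}+O(1)$. The $(u,m)$-block is a diagonal matrix with entries at most $-\kappa_0/\rho$, for a constant $\kappa_0>0$, plus a matrix with entries $O(b)$. The mixed entries are $O(b)$.

Recall that $\ell\to\infty$ and $\ell\le b$. The Hessian is thus negative definite as soon as $b^2\rho/\ell$ is below a suitable constant. In case (I) this ratio tends to zero. In case (II) it is $O(b\delta)$, by Proposition \ref{prop:podal}(4).
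\end{proof}

\section{Proof of Theorem \ref{thm:A}}

Let $(e,t)$ be the densities of $A_q(u,m)$, along a sequence with $\max(u,m)\to0$ and $\min(u,m)\ge\max(u,m)^3$. By (\ref{eq:Adens}), $\rho$ is of order $\max(u,m)$. Use the penalty (I). By Lemma \ref{lem:sym}, any maximizer is a graphon $A_q(u',m')$ with $u',m'=O(\rho)$.

Its triangle density is not less than $t$, because $b\ne0$. Suppose that it exceeds $t$. Then $u'>u$ and $m'>m$, and also $b=3\rho^{-1/4}$. Proposition \ref{prop:podal}(3) gives $\min(u,m)\le\exp(-\rho^{-1/4}/q)$, contrary to our hypothesis.

So every maximizer has $\tau=t$ and equals $A_q(u,m)$. As explained after (\ref{eq:P}), this is then the unique optimal graphon. \qed

\section{Proof of Theorem \ref{thm:B}}

\subsection{Strategy}

If $t\ge t_A(e)+\delta^2$, the parameters in (\ref{eq:Adens}) satisfy $m\le u$ and $u^2=O(m)$, so Theorem \ref{thm:A} applies. From now on let
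\[
t_0(e)+\eta\delta^2\le t\le t_A(e)+\delta^2 .
\]
We use the penalty (II), with a large $N$ that will depend only on $q$ and $\eta$. We first reduce the problem to a perturbation of the Potts free energy. Its critical points are analyzed using exact permutation symmetry, which is needed because the transition occurs on an exponentially small scale. We then remove the penalty and compare the two surviving branches.

\subsection{Reduction to the Potts model}

By Lemma \ref{lem:sym}, only maximizers with $\kappa/\delta\le b\le3N/\delta$ need further study. Put
\[
\beta=\frac{qb\delta}2,\qquad \xi=\frac w\delta,\qquad \pi_i=\frac{\delta_i}{\sum_j\delta_j},\qquad \tilde\pi_i=\pi_i-\frac1q .
\]
Thus $\pi$ records how the edges inside the podes are shared among them. At fixed $e$, equation (\ref{eq:edge}) makes $(\xi,\pi,m)$ a system of coordinates on $q$-podal graphons. Our maximizer is a critical point of
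\[
\Phi=\delta^{-1}\big(S-b\tau/3\big).
\]

The variable $\beta$ lies in a compact subset of $(0,\infty)$, and $\xi$ is bounded. By (\ref{eq:EL}) and Proposition \ref{prop:podal}, $\logit u_i=\ell-b/q+O(1)$ for every $i$. So $\pi$ lies in a compact subset of the open simplex. We fix convex, permutation-invariant compact sets for these variables, as large as needed. In this section, error terms are uniform on these sets together with any fixed number of derivatives in $(\beta,\xi,\pi)$.

At $m=0$, direct expansion and Lemma \ref{lem:expand} give
\[
S=\delta\Big(1+\ln\frac1{q^2\delta}+h(\pi)+o(1)\Big),\qquad Y=\delta^2\big(|\xi|^2-q\,\xi\cdot\tilde\pi+o(1)\big),
\]
where $h(\pi)=-\sum\pi_i\ln\pi_i$.

We eliminate $m$ first. Since $\sum\delta_i\ge\delta$, Proposition \ref{prop:podal}(3) gives $m_{ij}\le\exp(-b/3q)$. On that range the equations $\partial\Phi/\partial m_{ij}=0$ read
\[
\logit m_{ij}=-b/q+r_{ij}(\beta,\xi,\pi,m).
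\]
Here $r_{ij}=O(\ln(1/\delta))$ is analytic, and its derivatives are bounded by powers of $1/\delta$. This is a contraction for $m$. Its unique solution is analytic, and is smaller than any power of $\delta$, as are its derivatives. After substituting it,
\[
\Phi=\text{const}+h(\pi)-\frac{2\beta}{q^2}\big(|\xi|^2-q\,\xi\cdot\tilde\pi\big)+o(1),
\]
where the constant depends only on $\delta$ and $\beta$.

This is strictly concave in $\xi$, with critical point $\xi=\frac q2\tilde\pi+o(1)$. Eliminating $\xi$ as well leaves a reduced functional $\Psi$ and a reduced triangle density $\tau^*$:
\begin{align}
\Psi(\beta,\pi)&=\text{const}+h(\pi)+\frac\beta2|\tilde\pi|^2+o(1),\label{eq:Psi}\\
\tau^*(\beta,\pi)&=t_A(e)-\frac{3q}4\,\delta^2\big(|\tilde\pi|^2+o(1)\big).\label{eq:taustar}
\end{align}
Both are analytic in $(\delta,\beta,\pi)$. Both are exactly invariant under permutations of $\pi$, because the eliminated variables were uniquely determined. For the same reason, $\xi$ and $m$ inherit every symmetry of $\pi$.

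\subsection{Only two types occur}

By symmetry, $(\partial_i-\partial_j)\Psi$ vanishes when $\pi_i=\pi_j$. Hence
\[
Q_{ij}=\frac{(\partial_i-\partial_j)\Psi}{\pi_i-\pi_j}=\beta-\frac{\ln\pi_i-\ln\pi_j}{\pi_i-\pi_j}+o(1)
\]
is analytic. At a critical point, $Q_{ij}=0$ whenever $\pi_i\ne\pi_j$. When $\pi_i=\pi_j$ we have $(\partial_i-\partial_j)^2\Psi=2Q_{ij}$.

For distinct $i,j,k$, symmetry also shows that $Q_{ij}-Q_{ik}$ vanishes when $\pi_j=\pi_k$. So
\be\label{eq:Qijk}
Q_{ij}-Q_{ik}=(\pi_j-\pi_k)\,Q_{ijk}.
\ee
Up to $o(1)$, the factor $Q_{ijk}$ is minus the second divided difference of $\ln$ at $\pi_i,\pi_j,\pi_k$. It is therefore positive.

Order the coordinates of our maximizer decreasingly, and suppose that $\pi_2>\pi_k$ for some $k>2$. Then $Q_{1k}=0$, and (\ref{eq:Qijk}) gives $Q_{12}>0$. This forces $\pi_1=\pi_2$ and $(\partial_1-\partial_2)^2\Psi>0$.

Lift the direction $\partial_1-\partial_2$ to the variables $(\xi,\pi,m)$, through the eliminations above. The lift is odd under the exchange of podes $1$ and $2$, which fixes our graphon. So it is tangent to the level set of $\tau$, and the Hessian of $\Phi$ is positive on it. That level set is smooth, since $\partial\tau/\partial m_{ij}>0$ at fixed $e$. This contradicts the second-order condition for maximizing $S$ at fixed $\edens$ and $\tau$.

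We conclude that $\pi=\pi(s)$ for some $s\ge0$, where
\[
\pi(s)=\frac1q\big(1+(q-1)s,\ 1-s,\ \dots,\ 1-s\big).
\]
The graphon has type $A(q,0)$ if $s=0$, and type $B(q-1,1)$ if $s>0$.

For $s>0$, the point $\pi(s)$ is critical exactly when $Q_{12}=0$. This equation has a unique solution $\beta=\beta(s)$. The solution is analytic on any fixed interval $[0,s_1]$ with $s_1<1$, and
\be\label{eq:beta}
\beta(s)=\beta_0(s)+o(1),\qquad \beta_0(s)=\frac1s\ln\frac{1+(q-1)s}{1-s}=q-\frac{q(q-2)}2\,s+O(s^2).
\ee
We take $s_1$ large enough to include all maximizers, and at least $1/2$. Let $b(s)$, $S(s)$ and $\tau(s)$ be the multiplier, entropy and triangle density along this curve. By (\ref{eq:taustar}),
\be\label{eq:taus}
\tau(s)=t_A(e)-\tfrac34(q-1)\,\delta^2\big(s^2+o(1)\big),
\ee
where the error is small in $C^2[0,s_1]$.

\subsection{Removing the penalty}

No maximizer has $\tau<t$, since $b\ne0$. Suppose one has $\tau>t$. Then $\beta=3qN/2$, and the maximizer is a local maximum of $\Phi$ without any constraint on $\tau$.

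For $N\ge1$ it cannot have $s=0$, because there $Q_{12}=\beta-q+o(1)>0$. So $s>0$ and $\beta_0(s)=3qN/2+o(1)$. The function $\beta_0$ is bounded on compact subsets of $[0,1)$. By choosing $N$ large we therefore force $\frac34(q-1)(1-s^2)<\eta/2$. Then (\ref{eq:t0}) and (\ref{eq:taus}) give $\tau<t_0(e)+\eta\delta^2\le t$, a contradiction.

So the maximizers of (\ref{eq:P}) are exactly the optimal graphons. Each is either the graphon $A_q(u,m)$ with densities $(e,t)$, or a point of the curve (\ref{eq:beta}). Each takes values strictly between $0$ and $1$.

\subsection{The transition}

For $t\ge t_A(e)$ let $S_A(t)$ be the entropy of the symmetric candidate. For $t>t_A(e)$ this candidate satisfies (\ref{eq:EL}), with multiplier
\be\label{eq:bA}
b_A(t)=\frac{q\,\big(\logit(1-m)-\logit u\big)}{(1-u-m)^2},\qquad\text{and}\qquad S_A'(t)=\frac{b_A(t)}3 .
\ee
Since $u$ and $m$ are small and increase with $t$, we have $b_A'<0$. The map $b\mapsto\tau^*(qb\delta/2,\pi(0))$ is the inverse of $b_A$. In particular $\partial_\beta\tau^*<0$ at $\pi(0)$, and $\tau(0)>t_A(e)$.

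By symmetry, the gradient of $\tau^*(\beta,\cdot)$ vanishes at $\pi(0)$. By (\ref{eq:taustar}) this function is strictly concave. Hence $\tau(s)<\tau^*(\beta(s),\pi(0))$ for $s>0$, which means that
\be\label{eq:bb}
b(s)<b_A(\tau(s))\qquad\text{whenever }s>0\text{ and }\tau(s)>t_A(e).
\ee

By (\ref{eq:taus}), $\tau''(s)<0$ on $[0,s_1]$. Let $s_f$ be the point where $\tau(s)$ is largest, and let $s_A>s_f$ solve $\tau(s_A)=t_A(e)$. If $q=2$ then $\tau(s)$ is even, so $s_f=0$. If $q\ge3$ then $\beta'(0)<0$ by (\ref{eq:beta}). In that case $\tau'(0)=\beta'(0)\,\partial_\beta\tau^*>0$, so $s_f>0$.

On $[0,s_A]$ define $D(s)=S(s)-S_A(\tau(s))$. We have $D(0)=0$. Since the curve consists of critical points of $\Phi$,
\[
D'(s)=\tfrac13\big(b(s)-b_A(\tau(s))\big)\,\tau'(s).
\]
By (\ref{eq:bb}), $D$ is strictly decreasing on $[0,s_f]$ and strictly increasing on $[s_f,s_A]$. At $t=t_A(e)$ the symmetric candidate takes the value $1$, so it is not optimal. Hence $D(s_A)>0$, and $D$ has exactly one zero $s_c$ in $[s_f,s_A)$. It satisfies $s_c=0$ if $q=2$, and $s_c>s_f$ if $q\ge3$. Put
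\[
t_c(e)=\tau(s_c).
\]

If $t>t_c$, every point of the curve with $s>0$ and $\tau(s)=t$ has $D(s)<0$. So the symmetric candidate is the unique optimizer. If $t<t_c$, there is only one point with $s>s_c$ and $\tau(s)=t$, and it beats every other candidate. It depends analytically on $(e,t)$, because $\tau'(s)\ne0$. At $t=t_c$ the optimizers are the symmetric candidate and the point $s_c$. These coincide exactly when $q=2$.

The function $t_c$ is analytic. For $q=2$ it equals $\tau(0)$, and for $q\ge3$ we use $D'(s_c)\ne0$. Also $b_A(t_c)\ge b(s_c)$, which is of order $1/\delta$. By (\ref{eq:bA}), the value of $m$ at $t_c$ is exponentially small in $1/\delta$, and hence so is $t_c-t_A$.

Finally let $q=2$. By parity and (\ref{eq:taus}), $t_c-t=(\frac34+o(1))\delta^2s^2$ and $w_1=(\frac12+o(1))\delta s$. This gives the pode sizes in (3), and completes the proof. \qed

\medskip
The two sides of $t_c$ are distinguished by an order parameter. The degrees in the first and second podes differ by $(q/2+o(1))\delta s$. So the $2$-star density minus $e^2$, which is the variance of the degree, vanishes identically above $t_c$ and is positive below it.

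\section{Proof of Theorem \ref{thm:copy}}

\subsection{The corner at the origin}

\begin{lemma}\label{lem:R}
The function $R$ is continuous and nonincreasing on $[0,\infty)$, with $R(0)=\ln2$ and $R=0$ on $[1,\infty)$. For $\theta>0$, the infimum (\ref{eq:R}) is unchanged if we require $K$ to be bounded and $\tau(K)<\theta$.
\end{lemma}

\begin{proof}
Monotonicity is clear, and the constant kernel gives $R(1)=0$. For $0<\zeta<1$, multiply a kernel by $1-\zeta ss'$, with signs as in Lemma \ref{lem:split}. This multiplies $\tau$ by $1-\zeta^3$ and increases $E$ by at most $\zeta^2$. Hence $R((1-\zeta^3)\theta)\le R(\theta)+\zeta^2$, which proves continuity on $(0,\infty)$. The last assertion follows by truncating and renormalizing a kernel that is nearly optimal for a slightly smaller $\theta$.

The bipartite kernel gives $R(0)\le\ln2$. Conversely, let $\tau(K)\to0$ and fix a small $\zeta>0$. The indicator of $\{K\ge\zeta\}$ has triangle density tending to zero, so this set has measure at most $\frac12+o(1)$. It carries a mass $y\ge1-\zeta$. By Jensen's inequality, $E(K)\ge y\ln2-H(y)-o(1)$. Now let $\zeta\to0$.
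\end{proof}

We have $z\ln(1/z)+z-z^2\le H(z)\le z\ln(1/z)+z$. Apply the upper bound to an arbitrary graphon of edge density $p$, and the lower bound to $pK$ with $K$ bounded. With (\ref{eq:mono}) and Lemma \ref{lem:R}, we obtain
\be\label{eq:corner}
\B(p,\theta p^3)=p\big(1+\ln(1/p)-R(\theta)+o(1)\big),
\ee
uniformly for $0\le\theta\le1$. So (\ref{eq:self}) will follow from (\ref{eq:cuspB}) on taking $p=q^2\delta$.

To prove (\ref{eq:cuspB}) we may assume that $\theta$ converges in $[0,\infty]$. The lower bound follows from (\ref{eq:join}), (\ref{eq:mono}) and Lemma \ref{lem:R}. If $\theta\to0$, we use the bipartite kernel. It remains to analyze an optimal graphon $g$.

\subsection{The extra edges lie in one part}

Put $p=q^2\delta$ and $L=\ln(1/\delta)$, and take the partition of Lemma \ref{lem:stab}. Since $t-t_0(e)=o(\delta^2)$, equation (\ref{eq:t0}) gives
\be\label{eq:Ymin}
Y=-\tfrac14q(q-1)\delta^2+o(\delta^2).
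\ee
By (\ref{eq:edge}) and (\ref{eq:stab}),
\[
|w|=O(\delta),\qquad\mu=O(\delta^{3/2}),\qquad\sum_i\delta_i=\delta+O(\delta^{3/2}).
\]
In particular, the off-diagonal blocks have entropy at most $H(\mu)=o(\delta)$.

Let $X$ be the restriction of $\min(g,1-g)$ to the diagonal blocks, so that $X\le U$. Let $\delta_i'$ be its integral over $V_i\times V_i$, and put $\delta'=\sum\delta_i'$. Since $H(g)=H(X)$ on these blocks,
\be\label{eq:Sup}
S(g)\le\delta'\big(1+\ln(1/p)\big)-\iint X\ln(X/p)+o(\delta).
\ee
Let $\varphi(z)=z\ln z-z+1\ge0$. The last integral equals $p\iint\varphi(X/p)+O(\delta)$, where we integrate over the diagonal blocks. Comparing with (\ref{eq:competitor}), and using $\delta'\le\delta+O(\delta^{3/2})$, we get
\be\label{eq:spread}
\iint(U-X)=O(\delta/L),\qquad p\iint\varphi(X/p)=O(\delta).
\ee

At a point of $Z$, either $U-X$ or $X$ has degree at least $1/(16q)$. Points of the first kind have measure $O(\delta/L)$ by the first bound. By Jensen's inequality, the row of a point of the second kind contributes at least a constant times $L$ to the second integral. Hence $|Z|=O(\delta/L)$.

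The error term in (\ref{eq:Ylow}) is therefore $o(\delta^2)$. Minimizing its right side over $w$ with $\sum w_i=0$ gives
\[
Y\ge-\frac{q^2}4\,\delta^2\Big(\sum_i\pi_i^2-\frac1q\Big)-o(\delta^2),\qquad \pi_i=\frac{\delta_i}{\sum_j\delta_j}.
\]
By (\ref{eq:Ymin}), $\sum\pi_i^2\to1$. After relabeling, and using (\ref{eq:spread}),
\[
\delta_1'=(1+o(1))\delta,\qquad \delta_j=o(\delta)\quad(j>1).
\]

\subsection{The triangles inside that part}

Rescale $V_1$ to unit length, and let $K$ be the kernel $c_1^2X/\delta_1'$ on $V_1\times V_1$. Lemma \ref{lem:split} gives
\[
(\delta_1'/c_1)^3\,\tau(K)\le\tau\big(\min(g,1-g)\big)\le t-t_0(e)=\theta q^3\delta^3 .
\]
So $\tau(K)\le(1+o(1))\theta$.

The contribution of $V_1\times V_1$ to $\iint X\ln(X/p)$ is
\[
\delta_1'E(K)+\delta_1'\ln\frac{\delta_1'}{c_1^2p}=\delta_1'E(K)+o(\delta).
\]
By Jensen's inequality, every other diagonal block contributes at least $\delta_j'\ln(\delta_j'/c_j^2p)$, which is $o(\delta)$. Now (\ref{eq:Sup}) gives
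\[
S(g)\le\delta\big(1+\ln(1/p)-(1+o(1))E(K)+o(1)\big).
\]
By Lemma \ref{lem:R}, $E(K)\ge R(\theta)-o(1)$. This proves the upper bound in (\ref{eq:cuspB}). The lower bound then forces $E(K)=R(\theta)+o(1)$.

Finally, $M$, $U-X$ and the part of $X$ outside $V_1\times V_1$ all have integral $o(\delta)$. So $g$ has the stated form. \qed

\section{Proof of Theorem \ref{thm:new}}\label{sec:new}

It is enough to show that bipodal kernels are far from optimal in (\ref{eq:R}) when $\theta$ is just below $1$. The idea of beating them with a structure on a small set of vertices comes from \cite{NRS2,DS}.

\begin{lemma}\label{lem:bip}
Let $0<\zeta\le1/2$.
\begin{enumerate}
\item $R(1-\zeta)\le\zeta\ln(8/\zeta)$.
\item Every kernel with at most two podes and $\tau(K)\le1-\zeta$ has $E(K)\ge\zeta^{2/3}/18$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take two sets of size $\zeta/4$ and give the blocks between them the value $8/\zeta$. These blocks have total mass $\zeta$. On the square of the remaining set, which has size $1-\zeta/2$, use the value $(1-\zeta)/(1-\zeta/2)^2\le1$. Use the value $0$ elsewhere. Then $E(K)\le\zeta\ln(8/\zeta)$ and
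\[
\tau(K)=\Big(\frac{1-\zeta}{1-\zeta/2}\Big)^3\le(1-\zeta/2)^3\le1-\zeta .
\]

For (2), the kernel is not constant. Let its podes have sizes $c$ and $1-c$, with values $k_{11},k_{12},k_{22}$. Take an orthonormal basis of the functions constant on the podes, starting with the function $1$. In this basis $K$ has matrix
\[
\begin{pmatrix}1&v\\ v&\lambda\end{pmatrix},\qquad \lambda=c(1-c)(k_{11}+k_{22}-2k_{12}).
\]
Thus $\tau(K)=1+3v^2(1+\lambda)+\lambda^3$, and $\tau(K)\le1-\zeta$ forces $-\lambda\ge\zeta^{1/3}$. On the other hand,
\[
-\lambda\le2c(1-c)(k_{12}-1)+c(1-k_{11})_++(1-c)(1-k_{22})_+ .
\]
The first term is at most $\|K-1\|_1\le\sqrt{2E(K)}$, by Pinsker's inequality. Each of the others is at most $\sqrt{2E(K)}$, because $E(K)=\iint\varphi(K)$ and $\varphi(z)\ge(1-z)^2/2$ for $z\le1$. So $\zeta^{1/3}\le3\sqrt{2E(K)}$.
\end{proof}

Suppose that Theorem \ref{thm:new} fails. Then there is a sequence of optimal graphons with at most $q+1$ podes, with $\delta\to0$ and $\theta\to1-\zeta$, where $0<\zeta\le10^{-8}$.

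In the partition of Lemma \ref{lem:stab}, each of the $q$ parts is a nonempty union of podes. So $V_1$ contains at most two podes, and the kernel $K$ constructed in the proof of Theorem \ref{thm:copy} has at most two podes. It satisfies $\tau(K)\le1-\zeta+o(1)$ and $E(K)=R(1-\zeta)+o(1)$. Lemma \ref{lem:bip} now gives
\[
\zeta^{1/3}\ln(8/\zeta)\ge1/18 .
\]
The left side is increasing on $(0,10^{-8}]$ and is less than $0.045$ at the right endpoint. This contradiction proves the theorem. \qed

\end{document}
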